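# Antiparallel Dipolar Bilayer at Strong Coupling – Self-Binding into Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that a bilayer of bosonic dipoles with opposite polarization in the two layers is self-bound. Its equilibrium density was expected to grow as $d^{-2}$ at very small layer distance $d$. We solve this strong-coupling limit. Among all planar configurations, the lowest potential energy per particle is that of a single straight chain in which the two species alternate, $-0.024866/d^3$ in dipole units. This is also the quantum ground state energy per particle, up to a relative error $O(\sqrt d)$. The system is self-bound far below the dimer threshold, but it binds in one dimension only. A finite areal density costs an energy of order $(\rho d^2)^4/d^3$ per particle, and $d^2\rho_{\rm eq}\to0$. The proof treats the full long-range interaction and assumes no lattice or periodicity.

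*Introduction.* Condensates of polar molecules [1] and bilayers of magnetic atoms only 50 nm apart [2] motivate the study of layers coupled strongly by the dipole-dipole interaction (DDI). The coupling is measured by $r_D/d$, where $r_D$ is the dipole length. For parallel polarization, quantum Monte Carlo finds a dilute liquid at large $d$ and dimers at small $d$ [3]. The liquid is related to that of planar Bose mixtures [4], and the classical crystals were compared in Ref. [5].

Antiparallel bilayers were considered in Ref. [6]. Hebenstreit, Rader and Zillich [7] showed by hypernetted-chain calculations and path integral simulations that they form a self-bound liquid. They found $\rho_{\rm eq}\sim d^{-3}$ to $d^{-4}$ and expected $\rho_{\rm eq}\sim d^{-2}$ at very small $d$, where their method becomes unreliable. Later work addressed multilayer excitations [8] and droplet crystals of antiparallel condensates [9]. We know of no earlier determination of the ground state for $d\to0$.

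Here we prove that self-binding persists in this limit, find the exact leading energy and the local structure, and show that the $d^{-2}$ law fails. The chains we find lie in the plane. They differ from chains that run across a stack of layers [10] and from strings produced by an anisotropic interaction [11].

Two ingredients are borrowed. One is the use of a positive definite auxiliary function to bound energies [12]. The other is the counting of defects in a bond graph, familiar from crystallization proofs [13,14]. Alternating chains were proved optimal for other potentials when the particles are confined to a line [15], and a square lattice was recently proved optimal for planar hard-core Coulomb mixtures [16]. In our problem the particles are free in the plane and select a one-dimensional structure themselves.

*Methodology.* We use the Hamiltonian of Ref. [7], with $d$ in units of $r_D$. From now on lengths are measured in units of $d$ and energies in units of $10^{-3}E_D/d^3$, where $E_D=\hbar^2/mr_D^2$. With $s_{ij}=|x_i-x_j|^2$,

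$$H=-500\,d\sum_i\nabla_i^2+\mathcal E,\qquad \mathcal E=\sum_{\text{same layer}}u(s_{ij})-\sum_{\text{opposite layers}}w(s_{ij}),$$

$$u(s)=1000\,s^{-3/2},\qquad w(s)=1000\,(s-2)(s+1)^{-5/2}.$$

A straight alternating chain of spacing $x$ has energy per particle

$$e_{\rm ch}(x)=\sum_{n\ \rm even}u(n^2x^2)-\sum_{n\ \rm odd}w(n^2x^2)=-w(x^2)+\frac{98.457}{x^3}+\frac{20.357}{x^5}-\frac{4.421}{x^7}+\frac{0.786}{x^9}-\dots$$

It has a stationary point $a=2.23423$. We set $s_*=a^2=4.99177$ and $e_*=e_{\rm ch}(a)=-24.8656$. All decimals in this paper are values of explicit series. They were evaluated by hand, without a machine check, and the Supplement gives the formulas needed to reproduce them.

Let $\kappa=\pi/a$ and define

$$f(r^2)=\frac{2000\kappa^3}{\pi}\int_0^1 m(x)\,x^2\,\frac{\sin\kappa xr}{\kappa xr}\,dx,\qquad m(x)=\sum_{j\ge3}\frac{4j-7}{8j(j-1)}(1-x^2)^j\ge0 .$$

This is a positive superposition of plane waves with wave numbers at most $\kappa$, and it decays as $r^{-3}$. Put

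$$U=u-f,\qquad W=w-f,\qquad \varepsilon=-e_*-\tfrac12f(0)=7.447\ldots$$

With $q_i=\pm1$ labeling the layers, $\sum_{i,j}q_iq_jf(s_{ij})\ge0$. Therefore

$$\mathcal E-e_*N\ \ge\ \mathcal R:=\sum_{\rm same}U(s_{ij})-\sum_{\rm opposite}W(s_{ij})+\varepsilon N. \tag{1}$$

Nothing is lost on the chain. By Poisson summation, the alternating sum of $f$ over a chain of spacing $x\le a$ vanishes at every point of the plane. Write $\phi_n=U$ for even $n$ and $\phi_n=-W$ for odd $n$. Then $e_{\rm ch}(x)=-f(0)/2+\sum_{n\ge1}\phi_n(n^2x^2)$ for $x\le a$. The value and derivative at $x=a$ give

$$U_*-W_*+\sum_{n\ge3}\phi_n(n^2s_*)=-\varepsilon,\qquad 4U_*'-W_*'=-\sum_{n\ge3}n^2\phi_n'(n^2s_*). \tag{2}$$

A star means evaluation of $W$ at $s_*$ and of $U$ at $4s_*$. The values are $W_*=8.508$, $W_*'=-1.240$, $U_*=0.891$ and $U'_*=-0.2453$.

We replace $U$ and $W$ by piecewise linear bounds. Let $\Theta(s)=U_*+U'_*(s-4s_*)=5.789-0.2453s$. Let $\bar U$ be the maximum of $0$, $\Theta$ and the following eight lines $A-\beta s$.

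| $\beta$ | 0.092 | 0.16 | 0.24 | 0.28 | 0.424 | 0.56 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|---|---|
| $A$ | 2.32 | 4.02 | 5.68 | 6.47 | 9.15 | 11.5 | 15.36 | 16.88 |

Note that $\bar U(s)=0$ for $s\ge25.3$. Finally, let $h(s)=\frac12[W_*-W(s)]+2U_*'(s-s_*)$ and

$$\Omega(s)=\begin{cases}\min(4.8,\ 8.42-0.76s,\ 9.96-1.06s),&2.8\le s\le7,\\ 2.54\,(11.7-s)/4.7,&7\le s\le11.7.\end{cases}$$

We write $t_\pm=\max(\pm t,0)$. The Supplement proves the following one-variable facts.

**Lemma 1.**

1. $U>0$ everywhere, and $W<0$ outside $[2.8,11.7]$. For $s\ge24$, both $U$ and $-W$ lie between $70s^{-5/2}$ and $4500s^{-5/2}$.
2. $W\le8.93$, $W\le5.08$ for $s\ge7$, and $W\le2.21$ for $s\ge9$. Also $s[U(s)+7.43]>512$ for $s\le3$.
3. $U\ge\bar U$. For $3\le s\le8.9$ and $s'\ge s+2.8$, even $U(s)\ge\bar U(s)+12W(s')_+$.
4. $\Omega\ge W/2$ on $[2.8,11.7]$, and $\Omega\ge W/2-h+0.36$ on $[2.8,7]$.
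5. $W_*+W'_*t-W(s_*+t)\ge0.64\,t_-^2+0.23\,t_+^2$ for $2.8\le s_*+t\le7$.

*Results.* Call a particle at $x$ *$\delta$-aligned* if, for some unit vector $\hat e$, particles of the other layer lie within distance $\delta$ of both $x+a\hat e$ and $x-a\hat e$. Below, $c$ and $C$ are positive absolute constants.

**Theorem 1.** Consider any configuration of $N\ge1$ particles, divided arbitrarily between the layers.

- (a) $\mathcal E\ge e_*N+c/N$.
- (b) If $N_\delta$ particles are not $\delta$-aligned, with $0<\delta\le1$, then $\mathcal E\ge e_*N+c\delta^2N_\delta$.
- (c) If the particles lie in a square of area $N/\nu$, with $\nu\le1$ and $N\ge C/\nu$, then $\mathcal E\ge(e_*+c\nu^4)N$.

Long chains approach $e_*$, so it is the exact infimum of $\mathcal E/N$. No finite cluster, ring or two-dimensional crystal attains it. For comparison, dimers cannot get below $-\frac12\max w=-17.9$.

For the quantum problem, put $N/2$ particles in each layer in a Dirichlet square, at total density $\rho$ in dipole units. Let $e(\rho)$ be the lower limit of the ground state energy per particle as $N\to\infty$. Let $\rho_{\rm eq}$ be the supremum of the densities at which $e(\rho)$ equals its infimum, or zero if there are none.

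**Theorem 2.** For all $d$ and $\rho$,

$$e(\rho)\ge e_*+c\min(\rho d^2,1)^4 .$$

For $d\le1/16$ and $\rho d^2\le1/24$,

$$e(\rho)\le e_*+C\big[(\rho d^2)^4+\sqrt d\,\big].$$

Consequently, as $d\to0$,

$$\inf_\rho e(\rho)=e_*+O(\sqrt d),\qquad d^2\rho_{\rm eq}=O(d^{1/8}).$$

In any state with energy per particle $e_*+O(\sqrt d)$, the mean fraction of particles that are not $\delta$-aligned is $O(\sqrt d/\delta^2)$. Every cluster of fewer than $c\,d^{-1/4}$ particles has energy per particle above $\inf e$.

We prove Theorem 1 by distributing $\mathcal R$ among the particles in five steps.

**Step 1: a minimal distance.** While some particle has $\sum_{\rm same}U-\sum_{\rm opposite}W>-\varepsilon+0.01$, remove it. Each removal lowers $\mathcal R$ by more than $0.01$, so it suffices to bound $\mathcal R$ for what remains.

Let $r_0$ be the smallest remaining same-layer distance, and suppose $r_0^2\le3$. A particle realizing it has $U(r_0^2)+7.43\le\sum W_+$. Discs of diameter $r_0$ around its opposite-layer neighbors are disjoint. Hence the number of these neighbors at distances in $[\sqrt{2.8},r]$ is at most

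$$4\,[\,r^2-2.8+(r+\sqrt{2.8})\,r_0\,]/r_0^2 .$$

By Lemma 1(2), we may add these counts for $r^2=7,\ 9,\ 11.7$ with weights $3.85,\ 2.87,\ 2.21$. This gives $r_0^2\sum W_+\le214.6+165.3\,r_0<501$, which contradicts Lemma 1(2). So all same-layer pairs now have $s>3$.

**Step 2: bonds and corners.** A *bond* is an opposite-layer pair with $2.8\le s\le11.7$. It is *short* if $s\le7$ and *long* otherwise. All other opposite-layer pairs have positive energy. A *corner* at $i$ consists of two bonds $ij$ and $il$. Its *base* is the same-layer pair $jl$.

Whenever a corner has a non-acute angle at $j$, so that $s_{il}\ge s_{ij}+s_{jl}$, delete the bond $il$. Charge its energy to the pair $jl$, which necessarily has $s_{jl}\le8.9$.

For fixed $j$ and $l$, such particles $i$ lie in a half-plane bounded by a line through $j$, with $2.8\le s_{ij}\le8.7$. Two points of this annulus at an angle of at most $30^\circ$ have squared distance below $2.96$, which Step 1 excludes. So there are at most six such particles, and at most twelve after exchanging $j$ and $l$. By Lemma 1(3), every same-layer pair still has energy at least $\bar U$ after paying its charges.

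All remaining corners have acute base angles. It follows that *a pair is the base of at most two corners*. Otherwise two common neighbors $i,i'$ of $j$ and $l$ lie on one side of the line $jl$. If the four points are in convex position, all four angles of the quadrilateral are base angles, and they cannot all be acute. If instead one point, say $j$, lies in the triangle of the others, the base angles $\angle lji$ and $\angle lji'$ add up to at least $180^\circ$. This is also impossible.

For a corner, write $s=s_{jl}$ and $\sigma=s_{ij}+s_{il}$, and assign to it the energy

$$I=\min\Big\{\bar U(s),\ \tfrac12\bar U(s)+0.12\,(s-\sigma)\Big\}. \tag{3}$$

The line of slope $0.24$ shows that the second entry is at least $2.84-0.12\sigma>0$. Thus $I\ge0$.

These assignments do not exceed the available energy:

$$\sum_{\rm corners}I\le\sum_{\rm same}\bar U. \tag{4}$$

For a base used once this is clear. A base used twice is a diagonal of a cycle of four bonds, and the other diagonal is then also used exactly twice. The squared diagonals of a quadrilateral sum to at most the squared sides. Hence $\sum(s-\sigma)\le0$ over the four corners, and (4) follows.

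Give each particle the energies $I$ of its corners and $-W/2$ for each of its bonds.

**Step 3: defects.** A particle is *regular* if it has exactly two bonds, both short, and its corner satisfies $I\ge\Theta(s)$. Any other particle is a *defect*. We show that at every defect

$$\sum_{\rm corners}I\ \ge\ \sum_{\rm bonds}\Omega-\varepsilon+0.01. \tag{5}$$

With at most one bond this follows from $\Omega\le4.8$.

Suppose there are two short bonds and $I<\Theta(s)$. Then $I$ is the second entry of (3). Interpolating the lines of slope $0.56$ and $0.8$ gives $\bar U(s)\ge14.24-(2|U_*'|+0.24)s$. So that entry is at least $\Theta(s)$ when $\sigma\le11$, and we must have $\sigma>11$. Then $\sum\Omega+0.12\sigma\le16.84-0.64\sigma<9.8$. Together with $I\ge2.84-0.12\sigma$, this proves (5).

With five or more bonds, two of them form an angle of at most $72^\circ$. If the longer has squared length $x$, then $s\le1.382x$ and $s<\sigma\le2x$. The line of slope $0.9$ gives

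$$I\ge8.44-0.697x\ge\Omega(x).$$

We can therefore discard that bond with all its corners. Repeating this leaves four bonds.

In the remaining cases there are $n_s$ short and $n_l$ long bonds, with $2\le D=n_s+n_l\le4$. Put $\lambda(x)=(x-5.04)_+$ for a short bond and $\lambda(x)=(x-9.37)_+$ for a long one. Use the lines of slope $\beta$ and $2\beta+0.24$ in the two entries of (3). This gives

$$I\ge A-\beta s-0.12\,[\lambda(s_{ij})+\lambda(s_{il})],$$

where $(A,\beta)$ is $(6.47,0.28)$, $(4.02,0.16)$ or $(2.32,0.092)$ for a short-short, short-long or long-long corner.

Since $0.28\times0.092>0.16^2$, the matrix $\beta_{jl}$ of these slopes, diagonal included, is positive semidefinite. For the bond vectors $b_j$, the inequality $\sum_{j,l}\beta_{jl}\,b_j\cdot b_l\ge0$ reads

$$\sum_{j<l}\beta_{jl}|b_j-b_l|^2\le\sum_j|b_j|^2\sum_l\beta_{jl}.$$

Thus (5) holds if the cost $n_sG_s+n_lG_l$ lies at least $0.01$ below the budget

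$$\varepsilon+6.47\tbinom{n_s}2+4.02\,n_sn_l+2.32\tbinom{n_l}2 .$$

Here

$$G_s=\max_{x\ \rm short}\big[\Omega(x)+(0.28n_s+0.16n_l)x+0.12(D-1)\lambda(x)\big],$$

$$G_l=\sup_{x\ \rm long}\big[\Omega(x)+(0.16n_s+0.092n_l)x+0.12(D-1)\lambda(x)\big].$$

The functions are piecewise linear, so only their vertices need checking. The table completes the proof of (5).

| $(n_s,n_l)$ | cost $\le$ | budget $\ge$ |
|---|---|---|
| (1,1) | 11.21 | 11.46 |
| (0,2) | 7.66 | 9.76 |
| (3,0) | 26.68 | 26.85 |
| (2,1) | 21.90 | 21.95 |
| (1,2) | 17.56 | 17.80 |
| (0,3) | 13.42 | 14.40 |
| (4,0) | 44.35 | 46.26 |
| (3,1) | 38.27 | 38.91 |
| (2,2) | 32.29 | 32.31 |
| (1,3) | 26.39 | 26.46 |
| (0,4) | 20.58 | 21.36 |

**Step 4: chains.** Regular particles form rings and maximal open segments. The two end bonds of a segment lead to defects. For a bond put $t=s-s_*$. For a regular particle $x_i$ define its bending $\mu^2=|x_{i+1}-2x_i+x_{i-1}|^2$.

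If its bonds have squared lengths $s_1,s_2$, its base has $s=2s_1+2s_2-\mu^2$. Since $I\ge\Theta(s)$, its energy is at least

$$U_*-W_*+h(s_1)+h(s_2)+0.245\,\mu^2. \tag{6}$$

To reach $-\varepsilon$ we must recover the small terms with $n\ge3$ in (2). Consider a path of $n\ge3$ bonds $b_1,\dots,b_n$ whose particles are all regular. Let $r$ be its end-to-end distance, and put

$$R=na,\qquad \tau=\frac1{2a}\sum_it_i,\qquad Q=\sum_{i<j}|b_i-b_j|^2,\qquad z=\frac{r^2-R^2}{2R}=\tau-\frac Q{2R}.$$

Define $\psi_n=R^5\phi_n(R^2)/1000$, $p_n=-2R^6\phi_n'(R^2)/1000$ and $\Pi(\tau)=2.1\tau_+^2+8\tau_-^2$. The *claim* of the path is

$$K=1000R^{-5}\big[\psi_n-p_n\tau-\Pi(\tau)-1.75(\tau-z)\big].$$

The next lemma is also proved in the Supplement.

**Lemma 2.** We have $\psi_3\le1.56$, $\psi_n\le2.28-1.4/n$ for $n\ge4$, and $0<p_n\le3.45$. For all $\tau\ge z$, we have $K<0$ if $r\le R-a$, and $K\le\phi_n(r^2)$ otherwise.

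A positive claim thus concerns a pair that is neither a bond nor in the support of $\bar U$. Its energy has not yet been used. Distinct paths in a segment have distinct pairs of endpoints, so all their claims can be collected.

Put

$$B_n(t)=1000R^{-5}\big[p_n\,nt/2a+\Pi(nt/2a)\big]\ \ge\ -1000\,p_n^2/(32R^5).$$

Convexity of $\Pi$ gives

$$K\ge\phi_n(R^2)-\frac1n\sum_iB_n(t_i)-\frac{875\,Q}{R^6}.$$

A segment of $M$ particles contains $(M-n)_+$ paths of length $n$. Each of its $M-1$ inner bonds $e$ lies in $N_e\le n$ of them, and $\sum_e(1-N_e/n)\le n-1$. By Cauchy–Schwarz, the sum of $Q$ over these paths is at most

$$\sum_{j<n}(n-j)j^2\sum\mu^2=\frac{n^2(n^2-1)}{12}\sum\mu^2 .$$

Summing over $n\ge3$, we obtain

$$\sum K\ge M\sum_{n\ge3}\phi_n(n^2s_*)-\sum_e\sum_{n\ge3}B_n(t_e)-0.22\sum\mu^2-0.71. \tag{7}$$

The two constants come from

$$\frac{875}{12a^6}\sum_{n\ge3}\Big(\frac1{n^2}-\frac1{n^4}\Big)<0.22,\qquad \frac{1000}{a^5}\sum_{n\ge3}\frac{n\psi_n+(n-1)p_n^2/32}{n^5}<0.613+0.095.$$

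By (2), $\sum_nB_n(t)\le(4U_*'-W_*')t+0.0694\,\Pi(t)$. Lemma 1(5) then gives $2h(s)-\sum_nB_n(t)\ge0.08t^2$. Adding (6) and (7), the energy of the segment is at least

$$-M\varepsilon+0.025\sum\mu^2+0.08\sum_et_e^2+\sum_{\text{two end bonds}}(h-0.36)+0.01. \tag{8}$$

For a ring of $M\ge4$ particles, use all $M$ walks of each length $n$. Then (8) holds without its last two terms, provided the walks with $n\ge M/2$, which may repeat pairs, can be omitted. We check that their total claim is negative for each such $n$.

Let bars denote averages over the $M$ walks. The discrete Wirtinger inequality gives $\overline{r^2}\le\bar s/\sin^2(\pi/M)\le n^2\bar s/2$, where $\bar s$ is the mean squared bond length. Hence $\bar z\le\bar\tau/2-R/4$. The mean of the bracket in $K$ is then at most

$$2.28+(3.45+0.875)^2/32-1.75\cdot3a/4<0 .$$

**Step 5: summation.** Transfer each term $h-0.36$ in (8) to the defect at the other end of that bond. By Lemma 1(4), each bond then costs a defect at most $\Omega$. By (5), every defect has energy at least $-\varepsilon+0.01$. Thus

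$$\mathcal E-e_*N\ge0.01\,(N_{\rm removed}+N_{\rm defects}+N_{\rm segments})+0.025\sum\mu^2+0.08\sum t^2+\mathcal E_{\rm unused}. \tag{9}$$

The sums run over regular particles and the bonds between them. The term $\mathcal E_{\rm unused}\ge0$ is the energy of the remaining pairs with $s\ge25.3$ that carry no positive claim.

For part (a), either the first term of (9) is at least $0.01$, or all particles lie on rings. On a ring, $\sum\mu^2\ge4\sin^2(\pi/M)\sum s\ge44/M$.

For part (b), consider a regular particle that is not at the end of a segment. It is $\delta$-aligned unless $\mu^2+t_1^2+t_2^2\ge c\delta^2$. All other particles are counted, up to a factor of two, by the first term of (9).

For part (c), we may assume that $N'\ge N/2$ particles survive Step 1. Take $\ell=C_0/\nu$ with $C_0$ large. Cut the square into at most $9N/(\nu\ell^2)$ cells of diameter at most $\ell$. By Cauchy–Schwarz, at least $\frac12N'(C_0\ell/18-1)$ pairs share a cell.

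A particle has boundedly many partners with $s<25.3$, by Step 1. By Lemma 2, it has at most $2(\ell/a+1)$ partners within distance $\ell$ that carry a positive claim. For large $C_0$, at least $N'\ell$ pairs within distance $\ell$ are therefore unused. Each has energy at least $70\ell^{-5}$, so $\mathcal E_{\rm unused}\ge c\nu^4N$. This proves Theorem 1. ∎

*Proof of Theorem 2.* The kinetic energy is nonnegative. The lower bound, the alignment estimate and the cluster bound $E/N\ge e_*+c/N^2$ therefore follow from Theorem 1 with $\nu=\min(\rho d^2,1)$.

For the upper bound, take parallel chains at distance $\Delta=1/(2a\nu)>5$, so that the particles fit in the square. The contributions of $f$ between different chains vanish by Poisson summation. By Lemma 1(1), the remainder is $O(\Delta^{-4})$ per particle. Truncation to the square changes the energy by $o(N)$.

Place each particle in a smooth even wave packet of radius $\xi=d^{1/4}\le1/2$. The packets are disjoint, so symmetrization does not change the energy. The kinetic energy per particle is $O(d/\xi^2)$. The potential energy per particle changes by $O(\xi^2)$, because linear terms average to zero and second derivatives are summable. This gives the upper bound, and comparing the two bounds gives the remaining statements. ∎

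The same proof applies to fermions and to any fixed ratio of the masses in the two layers.

In summary, the antiparallel bilayer remains self-bound at arbitrarily strong coupling, with energy per particle $-0.024866\,E_D/d^3$ to leading order. The "dipole bridges" of Ref. [7] saturate at two per particle and line up. Any phase with density proportional to $d^{-2}$, liquid or crystalline, lies above the ground state by a finite fraction of the binding energy. Our bounds do not locate the crossover from the liquid simulated in Ref. [7], and they do not contradict those simulations. They also leave open whether $\rho_{\rm eq}$ is exactly zero at small positive $d$, or whether zero-point motion binds the chains into a dilute phase.

## Supplement

**The auxiliary function**

Summing the series for $m$ gives

$$m(x)=-(1+\tfrac34x^2)\ln x-\tfrac78(1-x^2)-\tfrac1{16}(1-x^2)^2 .$$

Termwise integration then yields

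$$f(s)=\frac{2000\kappa^3}{\pi}\sum_{j\ge0}\frac{(10j+31)(-\kappa^2s)^j}{(2j+1)!\,(2j+3)^2(2j+5)^2(2j+7)},\qquad\kappa^2=1.977175,$$

that is,

$$f=34.8361-2.168938\,s+0.0673524\,s^2-1.29948\cdot10^{-3}s^3+1.72528\cdot10^{-5}s^4-\dots$$

Ten terms suffice for $s\le24$.

For large distances put $y=\kappa r$ and $g=\pi/2-\mathrm{Si}\,y$. Integration by parts gives $r^5U/1000=\Psi(y)/\kappa^2$, where

$$\Psi=\frac92+\frac2\pi\Big[\big(y^2-\tfrac92\big)g-y\cos y-6\sin y-\frac{15}2\Big(\frac{\cos y}{y}-\frac{\sin y}{y^2}\Big)\Big].$$

Write $g=F\cos y+G\sin y$, with $F=\int_0^\infty\frac{e^{-yt}}{1+t^2}dt$ and $G=\int_0^\infty\frac{te^{-yt}}{1+t^2}dt$. Expanding the denominator shows that

$$0\le F-y^{-1}+2y^{-3}\le24y^{-5},\qquad F\le y^{-1},\qquad 0\le y^{-2}-G\le6y^{-4}.$$

For $y\ge6$ it follows that

$$\Psi=\frac92-\frac2\pi(Z_1\sin y+Z_2\cos y),\qquad|Z_1-5|\le\frac3{y^2},\qquad\frac{14}y-\frac{33}{y^3}\le Z_2\le\frac{14}y. \tag{10}$$

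Moreover $-r^5W/1000=\omega(r)-\Psi/\kappa^2$, where

$$\omega=r^5(u-w)/1000=4.5-9.375r^{-2}+15.3125r^{-4}-\dots$$

is an alternating series.

**Proof of Lemma 1**

*Convexity.* The third $s$-derivative of $\sin(q\sqrt s)/(q\sqrt s)$ is a negative multiple of the spherical Bessel function $j_3(q\sqrt s)$. Its first zero, $6.98$, exceeds $\kappa\sqrt{24}=6.89$. So $f''$ decreases on $[0,24]$, taking the values $0.135$, $0.045$, $0.031$ at $s=0,18,24$. Since $u''(18)=0.152$ and $u''(24)=0.055$, both $f$ and $U$ are convex on $(0,24]$.

We also have $w''=1000(3.75s-22.5)(s+1)^{-9/2}$. Hence $W$ is concave on $(0,6]$, $W''$ increases on $(0,8]$, and $W$ is convex on $[7,11.7]$. From $w'(6)=-3.306$, $w'(7)=-3.107$, $f'(6)=-1.487$ and $f'(7)=-1.395$ we get $W'\ge-1.92$ on $(0,7]$ and $W'\le-1.6$ on $[6,7]$.

The values needed below are:

| $s$ | 2.8 | 4.4 (maximum) | 7 | 9 | 11.7 |
|---|---|---|---|---|---|
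| $W$ | −0.843 | 8.926 | 5.075 | 2.208 | −0.012 |

*Part 1.* For $s\ge24$, (10) gives $0.519\le\Psi/\kappa^2\le4.033$, while $4.109\le\omega\le4.5$. This proves the tail bounds. For $s\le24$, $U$ is positive by convexity, since $U(24)=0.297$ and $U'(24)=-0.077$. Concavity gives $W<0$ for $s\le2.8$.

The tangent $16.888-1.030(s-11.7)$ of $f$ exceeds $w$ at $s=11.7$ and $18$. The tangent $10.297-0.595(s-20)$ exceeds $w$ at $s=18$ and $24$. As $w$ is convex on this range, $W<0$ on $[11.7,24]$.

*Part 2.* The bounds on $W$ follow from the table and the convexity properties. The function $s[U(s)+7.43]$ decreases on $(0,3]$ and equals $512.9$ at $s=3$.

*Part 3.* The convex function $U+\beta s$ has the following minima on $(0,24]$.

| $\beta$ | 0.092 | 0.16 | 0.24 | 0.28 | 0.424 | 0.56 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|---|---|
| near $s=$ | 23.4 | 21.5 | 20.0 | 19.5 | 17.9 | 16.8 | 15.4 | 15.0 |
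| minimum | 2.500 | 4.023 | 5.683 | 6.473 | 9.155 | 11.509 | 15.365 | 16.884 |

Each minimum exceeds the corresponding $A$, and $\Theta$ is a tangent of $U$. For $s\ge24$ all the lines lie below $519s^{-5/2}\le U$. Thus $U\ge\bar U$.

On $[3,8.9]$ we have $\bar U=16.88-0.9s$. As $W$ decreases on $[5.8,11.7]$, it suffices to take $s'=s+2.8$. Bound $W(s')_+$ by $5.08+1.92(7-s')$ for $s'\le7$. Beyond that, use the chords through $(7,5.08)$, $(9,2.21)$ and $(11.7,0)$.

The required inequalities then follow from $U+\beta s\ge175,\ 151,\ 105$ for $\beta=23.94,\ 18.12,\ 10.72$, respectively. The actual minima, near $s=5.1,\ 5.7,\ 6.9$, exceed $183,\ 152,\ 106$.

*Part 4.* We have $W/2-h+0.36\le W+0.491s-6.34$. For $b=0.491,\ 1.251,\ 1.551$, the maximum of $W+bs$ over $s\le7$ lies in the concave range, near $s=4.6,\ 5.0,\ 5.3$. It equals $11.129,\ 14.753,\ 16.294$. These three values give the second inequality.

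For $s\le7$, the first inequality follows from $W\le8.93$, from the last of these maxima, and from the fact that $W+2.12s$ increases to $19.915$. For $s\ge7$ it follows from convexity.

*Part 5.* Since $W''$ increases, $[W_*+W'_*t-W(s_*+t)]/t^2$ decreases in $t$. It equals $0.649$ at $t=0$ and $0.234$ at $s=7$. ∎

**Proof of Lemma 2**

Let $\psi(r)=r^5\phi_n(r^2)/1000$. This is $\Psi/\kappa^2$ for even $n$ and $\omega-\Psi/\kappa^2$ for odd $n$. At $r=R$ we have $y=n\pi$. So (10), with $\omega(3a)\le4.299$, gives the stated bounds on $\psi_n=\psi(R)$.

Differentiation gives

$$\tfrac\pi2\Psi'=2yg-7\cos y+\frac{12\sin y}y+\frac{15\cos y}{y^2}-\frac{15\sin y}{y^3},$$

$$\tfrac\pi2\Psi''=\Big(5+2G-\frac{27}{y^2}+\frac{45}{y^4}\Big)\sin y+\Big(\frac{12}y+2F-\frac{45}{y^3}\Big)\cos y .$$

For $r\ge5a/2$ we have $0\le\omega'\le18.75r^{-3}$ and $\omega''\ge-56.25r^{-4}$. Therefore

$$2.12\le-\psi'(R)\le2.27,\qquad\psi''(r)\ge-3.5\quad(r\ge R-a/2).$$

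In particular, $p_n=-\psi'(R)+5\psi_n/R$ lies in $[2.12,3.45]$.

Put $\chi=(R/r)^5\psi(r)$ and $\bar p=p_n+1.75$. The inequality $K\le\phi_n(r^2)$ is equivalent to

$$\chi-1.75z\ \ge\ \psi_n-\bar p\,\tau-\Pi(\tau). \tag{11}$$

The right side is at most $\psi_n+\bar p^2/32\le\psi_n+0.845<3.13$. There are three ranges of $r$.

*For $r\le R-a$,* we have $-1.75z\ge1.75\cdot5a/6>3.25$. Hence $K<0$.

*For $R-a\le r\le R-a/2$,* both $\sin y$ and $\cos y$ have the sign $(-1)^{n+1}$ or vanish. Equation (10) then gives $\psi\ge1.75$. Also $-z\ge11a/24$. The left side of (11) is therefore at least $3.5$.

*For $r\ge R-a/2$,* put $v=r-R$. Then $\psi\ge\psi_n+\psi'(R)v-1.75v^2$. This quadratic is at least $\psi_n$ for $-a/2\le v\le0$, and at most $\psi_n$ for $v\ge0$. Using $\psi\ge0$ and $(R/r)^5\ge1-5v/R$, we obtain in both cases

$$\chi\ge\psi_n-p_nv-1.75v^2\ge\psi_n-p_nz-2.1z^2 .$$

The last step uses $z\ge v$ and $|z|\ge\frac{11}{12}|v|$.

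Let $z_1\in[-1.118,-1.024]$ be the value of $z$ at $r=R-a/2$. The function $\gamma(z)=-\bar pz-2.1z^2$ is concave and $z_1\le z\le\tau$, so $\gamma(z)\ge\min\{\gamma(z_1),\gamma(\tau)\}$. Now $\gamma(z_1)>1.3>\bar p^2/32$, and $\gamma(\tau)\ge-\bar p\tau-\Pi(\tau)$. This proves (11). ∎
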